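\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{structureagain}{Theorem \ref{Thm:Structure}}
\newtheorem*{sizeagain}{Theorem \ref{Thm:Size}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ob}{ob}
\DeclareMathOperator{\dn}{dn}
\newcommand{\id}{\mathrm{id}}
\newcommand{\N}{\mathbb{N}}

\title[Minimal Initial Functors via Counting]{A Short Proof of the Structure Theorem\\ for Minimal Initial Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dey and Lesnick showed that every well-founded poset $Q$ has a subposet, called an initial scaffold, which has the fewest objects and the fewest morphisms of any category admitting an initial functor to $Q$. They also showed that if the scaffolds are finite, then no other initial functor is as small. We give a short proof of the whole theorem from the definitions. An initial functor must supply one morphism for each component of each disconnected open downset, and a one-paragraph induction shows that one is enough. The classification is the equality case of this count. We also reprove the bounds of Dey and Lesnick on the size of a scaffold of an interval in $\N^d$ with $n$ minima, replacing their use of commutative algebra and polytopes by two injections. Such a scaffold has at most $n+3\binom n2$ relations for any $d$, and at most $10n$ for $d\leq 3$.
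\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Sec:Intro}

Let $G$ be a diagram of vector spaces indexed by a poset $Q$. Its limit is the solution space of a linear system with a block of unknowns for each element of $Q$ and a block of equations for each relation. If $F\colon C\to Q$ is an initial functor, then $G\circ F$ has the same limit as $G$ \cite[Section IX.3]{MacLane}, so one may solve the system attached to $C$ instead. One would therefore like $C$ to be as small as possible.

Dey and Lesnick \cite{DL} determined the best choices of $C$, which they call the \emph{initial scaffolds} of $Q$, and built algorithms for limits and generalized ranks on them. This paper gives simpler proofs of the two theorems underlying those algorithms. Both theorems are stated in full in Section~\ref{Sec:Main}.

\begin{enumerate}
\item We prove the structure theorem for minimal initial functors \cite[Theorem 3.5]{DL} under its original hypotheses: $Q$ is any well-founded poset, and $C$ ranges over all small categories. See Theorem~\ref{Thm:Structure}. The proof takes about a page and invokes no outside result. It exhibits a list of morphisms of $C$ on which $F$ is injective. A scaffold has just as many morphisms as the list, so when this number is finite and $C$ is as small as possible, the list is all of $C$.

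\item We prove that for intervals in $\N^d$ with $n$ minima, the worst-case number of relations of a scaffold is $\Theta(n)$ if $d\leq 3$ and $\Theta(n^2)$ if $d>3$ \cite[Theorem 3.10]{DL}. See Theorem~\ref{Thm:Size}. Our upper bounds have explicit constants which do not depend on $d$.
\end{enumerate}

\subsection*{Related Work}
The closest earlier argument is the original one \cite[Section 4]{DL}, and we keep two of its ideas. One is to prove that a scaffold is initial by induction over $Q$. The other is that connectivity forces a relation from each component of a disconnected open downset to the element above it. This observation occurs, for the image of $F$, inside the proof of \cite[Proposition 4.4]{DL}, and it is also how the lower bound on the number of morphisms is obtained there.

Our contribution is to show that the rest of that proof can be dispensed with.
\begin{itemize}
\item To classify minimal functors, Dey and Lesnick pass to the image of $F$, which need not be a category. They then find a scaffold in the subcategory it generates, by composing along descending chains. We stay in $C$ and read the classification off the count. No generated subcategory or descent is needed, and the lower bound holds over every poset.
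\item They prove faithfulness separately, by forming the thin quotient of $C$ and checking that initiality survives \cite[Lemma 4.6]{DL}. Here faithfulness comes from the same count.
\item Their induction step twice applies a criterion for the connectivity of a union of subposets \cite[Lemma 4.7]{DL}, using minima to link overlapping downsets. Ours observes that one function is constant on components, and constructs no paths or covers.
\end{itemize}

Several other papers treat parts of the theorem. Br\"ustle, Desrochers, and Leblanc construct the smallest \emph{full} initial subposet under different hypotheses \cite[Theorem C]{BDL1}. In later work they recover it from a minimal free presentation of the constant functor \cite{BDL2}. These results minimize the set of objects, not the number of morphisms. Carcac\'ia-Campos \cite[Section 7]{CC} extends scaffolds to lower well-founded acyclic categories and proves that their inclusions are initial, which generalizes the statement of our Lemma~\ref{Lem:Sufficient}. We know of no earlier proof of the complete structure theorem other than that of \cite{DL}.

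The upper bounds on size are proved in \cite[Section 5]{DL} by relating scaffolds to Betti numbers through Hochster's formula, and then applying a theorem of Bayer, Peeva, and Sturmfels \cite{BPS} together with a bound on the face numbers of polytopes. We use none of these. Our quadratic bound rests on the fact that a non-minimal element of a scaffold is a join of two minima. This is familiar from the Taylor resolution, and is used for an algorithm in \cite[Section 6.3]{DL}. Our linear bound counts the three axis-parallel rays leaving each minimum, an idea borrowed from the theory of Schnyder woods and orthogonal surfaces \cite{Schnyder,Miller,Felsner}. The example giving the quadratic lower bound is that of \cite{DL}.

\subsection*{Organization}
Section~\ref{Sec:Prelim} fixes conventions, and Section~\ref{Sec:Main} defines scaffolds and states the two theorems. The structure theorem is proved in Section~\ref{Sec:Structure} and the size bounds in Section~\ref{Sec:Size}. Section~\ref{Sec:Questions} raises two questions.

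\section{Preliminaries}\label{Sec:Prelim}

\subsection{Categories and Posets}
From now on all categories are small, and we assume the axiom of choice. We write $\Ob C$ and $\hom C$ for the sets of objects and morphisms of $C$, identities included. A functor is an \emph{embedding} if it is faithful and injective on objects.

The \emph{components} of $C$ are those of the undirected graph with vertices $\Ob C$ and edges $\hom C$. We call $C$ \emph{connected} if it has exactly one component; in particular, the empty category is not connected. A function on $\Ob C$ that agrees at the two ends of every morphism is constant on each component. If $C$ is connected and $\emptyset\neq X\subsetneq\Ob C$, then some morphism has exactly one end in $X$.

A poset is viewed as a category whose morphisms are its \emph{relations} $p\leq q$. A \emph{subposet} is a subcategory, not necessarily full. A poset $Q$ is \emph{well-founded} if all of its non-empty subsets have minimal elements. The \emph{open downset} of $q\in Q$ is the full subposet
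\[\dn(q)=\{p\in Q\mid p<q\}.\]
A component $A$ of $\dn(q)$ contains every element of $\dn(q)$ that is comparable to an element of $A$. In particular, $A$ is closed downward in $Q$, so a minimal element of $A$ is minimal in $Q$. We refer to the minimal elements of $Q$ as its \emph{minima}.

We order $\N^d$ coordinatewise, and write $a\vee b$ for the \emph{join}, i.e., the coordinatewise maximum. An \emph{interval} is a connected full subposet $Q\subseteq\N^d$ containing every point that lies between two of its elements. Intervals are well-founded. They have finitely many minima, as does any subset of $\N^d$ by Dickson's lemma \cite{Dickson}.

\subsection{Initial Functors}
Given a functor $F\colon C\to Q$ to a poset and $q\in Q$, let $C_{\leq q}$ be the full subcategory of $C$ on the objects $c$ with $F(c)\leq q$. This is the comma category $(F\downarrow q)$, so the usual definition of an initial functor takes the following form.

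\begin{definition}
The functor $F\colon C\to Q$ is \emph{initial} if $C_{\leq q}$ is connected for all $q\in Q$.
\end{definition}

For the inclusion of a subposet $P\subseteq Q$, the elements of $P_{\leq q}$ are selected using the order of $Q$, while its relations are those of $P$.

\section{Main Definitions and Results}\label{Sec:Main}

\subsection{The Structure Theorem}
Minimal initial functors and initial scaffolds were introduced in \cite[Section 3.1]{DL}. We add only the words \emph{branch} and \emph{type}.

\begin{definition}
An initial functor $C\to Q$ is \emph{minimal} if $|\Ob C|\leq|\Ob C'|$ and $|\hom C|\leq|\hom C'|$ whenever there is an initial functor $C'\to Q$.
\end{definition}

For a poset $Q$, put
\[I_Q=\{q\in Q\mid \dn(q)\text{ is not connected}\}.\]
Thus $I_Q$ consists of the minima and of those $q$ for which $\dn(q)$ has at least two components.

\begin{definition}
A \emph{branch} of $Q$ is a pair $(q,A)$, where $q\in I_Q$ and $A$ is a component of $\dn(q)$. The set of branches is denoted $B_Q$. The relations of \emph{type} $(q,A)$ are the relations $a<q$ with $a\in A$.
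\end{definition}

Identities have no type, and every other relation with target in $I_Q$ has exactly one.

\begin{definition}\label{Def:Scaffold}
An \emph{initial scaffold} of a well-founded poset $Q$ is a subposet $P\subseteq Q$ with $\Ob P=I_Q$ that has exactly one relation of type $\beta$ for each $\beta\in B_Q$.
\end{definition}

Every initial scaffold $P$ therefore satisfies
\begin{equation}\label{Eq:Count}
|\Ob P|=|I_Q|\qquad\text{and}\qquad |\hom P|=|I_Q|+|B_Q|.
\end{equation}

\begin{remark}
As noted in \cite{DL}, the source of a relation $a<q$ in a scaffold $P$ is automatically minimal in $Q$. Otherwise there would be a branch at $a$, hence a relation $a'<a$ in $P$, and $a'<q$ would be a second relation of $P$ of the same type as $a<q$. So adding this condition to Definition~\ref{Def:Scaffold} would change nothing.
\end{remark}

\begin{example}
Let $Q=\{a,b,c,x,y\}$ have cover relations $a<x$, $b<x$, $x<y$, and $c<y$. Then $I_Q=Q$, and the branches are
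\[(x,\{a\}),\quad (x,\{b\}),\quad (y,\{c\}),\quad (y,\{a,b,x\}).\]
There are two initial scaffolds. The non-identity relations of each are $a<x$, $b<x$, $c<y$, and one of $a<y$ and $b<y$.
\end{example}

\begin{theorem}[{\cite[Theorem 3.5]{DL}}]\label{Thm:Structure}
The following hold for every well-founded poset $Q$.
\begin{itemize}
\item[(i)] $Q$ has an initial scaffold.
\item[(ii)] The inclusion of any initial scaffold into $Q$ is a minimal initial functor.
\item[(iii)] If some initial scaffold of $Q$ is finite, then every minimal initial functor to $Q$ is an embedding whose image is an initial scaffold.
\end{itemize}
\end{theorem}

\subsection{The Size Bounds}
The second theorem is an explicit form of \cite[Theorem 3.10]{DL}.

\begin{theorem}\label{Thm:Size}
Let $P$ be an initial scaffold of an interval $Q\subseteq\N^d$ with $n$ minima.
\begin{itemize}
\item[(i)] We have $n\leq|\hom P|\leq n+3\binom n2$.
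\item[(ii)] If $d\leq 3$, then $|\hom P|\leq 10n$.
\item[(iii)] For all $d\geq4$ and $n\geq 4$, one can choose $Q$ so that $|\hom P|\geq\lfloor n^2/4\rfloor$.
\end{itemize}
\end{theorem}

In particular, the scaffolds of an interval in $\N^d$ are finite, so all three parts of Theorem~\ref{Thm:Structure} apply to it.

\section{Proof of the Structure Theorem}\label{Sec:Structure}

We need two lemmas. The first says that every branch costs a morphism, and the second that one morphism per branch suffices.

\begin{lemma}\label{Lem:Necessary}
Let $F\colon C\to Q$ be an initial functor to any poset. For each $\beta\in B_Q$, some morphism of $C$ maps to a relation of type $\beta$. For each $q\in I_Q$, some object of $C$ maps to $q$.
\end{lemma}

\begin{proof}
Let $\beta=(q,A)$. For $a\in A$, the category $C_{\leq a}$ is non-empty and maps into $A$. The same is true for a second component of $\dn(q)$, which exists because $q\in I_Q$. Hence some, but not all, objects of the connected category $C_{\leq q}$ map into $A$. So $C_{\leq q}$ has a morphism $\gamma$ with exactly one end mapping into $A$. The image of the other end is at most $q$, lies outside $A$, and is comparable to an element of $A$, so it equals $q$. Thus $F(\gamma)$ has type $\beta$.

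The target of $\gamma$ maps to $q$, which proves the second claim for non-minimal $q\in I_Q$. If $q$ is minimal, take any object of $C_{\leq q}$.
\end{proof}

\begin{lemma}\label{Lem:Sufficient}
If $P$ is an initial scaffold of a well-founded poset $Q$, then $P\hookrightarrow Q$ is initial.
\end{lemma}

\begin{proof}
We show that $P_{\leq q}$ is connected by well-founded induction on $q$. For $y<q$, the poset $P_{\leq y}$ is connected by hypothesis, so it lies in a unique component $K(y)$ of $P_{\leq q}$. If $y\leq y'<q$, then $\emptyset\neq P_{\leq y}\subseteq P_{\leq y'}$, so $K(y)=K(y')$. Hence $K$ is constant on each component of $\dn(q)$. Moreover, each element $p\neq q$ of $P_{\leq q}$ lies in $K(p)$. If $q\notin I_Q$, then $q\notin P$ and $\dn(q)$ is connected, so $K$ takes exactly one value, and this value contains every element of $P_{\leq q}$. If $q\in I_Q$, then each component of $\dn(q)$ contains some $a$ with $a<q$ in $P$, and $K(a)$ is the component of $q$. So every element of $P_{\leq q}$ lies in the component of $q$.
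\end{proof}

We restate the theorem and finish its proof.

\begin{structureagain}
The following hold for every well-founded poset $Q$.
\begin{itemize}
\item[(i)] $Q$ has an initial scaffold.
\item[(ii)] The inclusion of any initial scaffold into $Q$ is a minimal initial functor.
\item[(iii)] If some initial scaffold of $Q$ is finite, then every minimal initial functor to $Q$ is an embedding whose image is an initial scaffold.
\end{itemize}
\end{structureagain}

\begin{proof}
(i) For each branch $(q,A)$, choose one relation $m<q$ with $m$ minimal in $A$. Then $m$ is minimal in $Q$, so $m\in I_Q$ and no two chosen relations are composable. Together with the identities of $I_Q$, they therefore form a subposet, which is an initial scaffold.

(ii) Let $F\colon C\to Q$ be initial. By Lemma~\ref{Lem:Necessary}, we can choose an object $c_q$ with $F(c_q)=q$ for each $q\in I_Q$, and a morphism $\gamma_\beta$ with $F(\gamma_\beta)$ of type $\beta$ for each $\beta\in B_Q$. The morphisms
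\begin{equation}\label{Eq:List}
\id_{c_q}\quad(q\in I_Q),\qquad\qquad \gamma_\beta\quad(\beta\in B_Q)
\end{equation}
have pairwise distinct images under $F$. Hence $|\Ob C|\geq|I_Q|$ and $|\hom C|\geq|I_Q|+|B_Q|$. By Lemma~\ref{Lem:Sufficient} and \eqref{Eq:Count}, the inclusion of a scaffold is an initial functor attaining both bounds.

(iii) Suppose in addition that $F$ is minimal and that $Q$ has a finite scaffold. By (ii), $|\hom C|$ equals the finite number $|I_Q|+|B_Q|$, so \eqref{Eq:List} lists every morphism of $C$. Thus $F$ is injective on morphisms, and therefore also on objects, so it is an embedding. Its image is a subposet, since injectivity on objects implies that morphisms with composable images are composable. By \eqref{Eq:List}, this subposet consists of the identities of $I_Q$ and one relation of each type. It is therefore an initial scaffold.
\end{proof}

\begin{remark}
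The proof of (iii) uses only that $|\hom C|$ is as small as possible. The finiteness hypothesis, on the other hand, is needed: for an infinite antichain $Q$, the projection $Q\times\{0<1\}\to Q$ is a minimal initial functor and is not an embedding.
\end{remark}

\section{Proof of the Size Bounds for Intervals in \texorpdfstring{$\N^d$}{Nd}}\label{Sec:Size}

In this section, $Q\subseteq\N^d$ is an interval with $n$ minima, and open downsets are taken in $Q$. Let $E_Q$ be the set of non-minimal elements of $I_Q$. For $q\in E_Q$, let $k_q$ be the number of components of $\dn(q)$. Each component contains a minimum of $Q$, so $2\leq k_q\leq n$. We will bound
\[\sigma(Q)=\sum_{q\in E_Q}(k_q-1).\]

\begin{lemma}\label{Lem:Join}
If $q\in Q$ and $a,b$ lie in different components of $\dn(q)$, then $a\vee b=q$. Consequently, $\sigma(Q)\leq\binom n2$.
\end{lemma}

\begin{proof}
Since $a\leq a\vee b\leq q$, the join lies in $Q$. If it were not $q$, it would connect $a$ to $b$ in $\dn(q)$.

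For $q\in E_Q$, choose a minimum of $Q$ in each component of $\dn(q)$. These form $\binom{k_q}{2}\geq k_q-1$ unordered pairs, each with join $q$. A pair determines its join, so no pair arises from two different $q$.
\end{proof}

\begin{lemma}\label{Lem:Rays}
If $d\leq 3$, then $\sigma(Q)\leq 3n$.
\end{lemma}

\begin{proof}
For a branch $(q,A)$, let
\[S(q,A)=\{i\in\{1,\dots,d\}\mid a_i<q_i\text{ for some }a\in A\}.\]
Call the branch \emph{straight} if this set has one element. For fixed $q\in E_Q$, the sets $S(q,A)$ are non-empty, and they are pairwise disjoint by Lemma~\ref{Lem:Join}. Since $d\leq3$, at most one of them has two or more elements. So at least $k_q-1$ branches at $q$ are straight, and it suffices to show that $Q$ has at most $3n$ straight branches.

If $S(q,A)=\{i\}$, then $A$ lies on the line through $q$ in direction $i$. Hence $A$ is a chain, and its least element $m$ is a minimum of $Q$. Give the branch the label $(m,i)$. There are at most $3n$ labels, and we claim that none is used twice.

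Suppose that $(q,A)$ and $(q',A')$ both have label $(m,i)$. Then $q$ and $q'$ lie on the ray from $m$ in direction $i$, so we may assume $m<q\leq q'$. If $q<q'$, then $q\in A'$, because $m\in A'$. It follows that $\dn(q)$ is a non-empty subset of the chain $A'$. It is therefore connected, contradicting $q\in I_Q$. So $q=q'$, and $A=A'$ because both contain $m$.
\end{proof}

The lower bound comes from the following construction of \cite[Example 5.16]{DL}.

\begin{example}\label{Ex:Quadratic}
Let $d,n\geq4$, and put $s=\lfloor n/2\rfloor-1$ and $t=\lceil n/2\rceil-1$. The $n$ points
\begin{align*}
a^i&=(i,s-i,0,0),\qquad 0\leq i\leq s,\\
b^j&=(0,0,j,t-j),\qquad 0\leq j\leq t,
\end{align*}
padded with zeros to lie in $\N^d$, are pairwise incomparable. Let $Q$ be the set of points of $\N^d$ greater than or equal to at least one of them. It is closed upward, hence an interval, and these $n$ points are its minima.

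The only minima below $q=a^i\vee b^j$ are $a^i$ and $b^j$. Each element of $\dn(q)$ is greater than or equal to exactly one of the two, and for comparable elements it is the same one. So $a^i$ and $b^j$ lie in different components of $\dn(q)$, and $q\in I_Q$. Distinct pairs $(i,j)$ give distinct $q$, so $|I_Q|\geq(s+1)(t+1)=\lfloor n^2/4\rfloor$.
\end{example}

\begin{sizeagain}
Let $P$ be an initial scaffold of an interval $Q\subseteq\N^d$ with $n$ minima.
\begin{itemize}
\item[(i)] We have $n\leq|\hom P|\leq n+3\binom n2$.
\item[(ii)] If $d\leq 3$, then $|\hom P|\leq 10n$.
\item[(iii)] For all $d\geq4$ and $n\geq 4$, one can choose $Q$ so that $|\hom P|\geq\lfloor n^2/4\rfloor$.
\end{itemize}
\end{sizeagain}

\begin{proof}
Since $1+k\leq3(k-1)$ for $k\geq2$, equation \eqref{Eq:Count} gives
\[n\leq|\hom P|=n+\sum_{q\in E_Q}(1+k_q)\leq n+3\sigma(Q).\]
Parts (i) and (ii) now follow from Lemmas~\ref{Lem:Join} and~\ref{Lem:Rays}. Part (iii) follows from Example~\ref{Ex:Quadratic}, as $|\hom P|\geq|I_Q|$.
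\end{proof}

\section{Questions for Future Work}\label{Sec:Questions}

We have not revisited the algorithms of \cite{DL}. The proof of Lemma~\ref{Lem:Rays} places every non-minimal element of a scaffold of an interval in $\N^3$ on one of $3n$ rays. Does following these rays lead to a simpler $O(n\log n)$ algorithm than the sweep of \cite[Section 6.2]{DL}?

The upper bound in Theorem~\ref{Thm:Size}\,(i) is attained by $Q=\N^n\setminus\{0\}$, where the sum of any two distinct standard basis vectors belongs to $E_Q$. So it cannot be improved without restricting $d$. For a fixed $d\geq4$, what is the best coefficient of $n^2$?

\end{document}
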